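# Optimal Approximation of Orthogonal and Unitary Matrices by Givens Rotations

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how many Givens rotations are needed to approximate an arbitrary $n\times n$ orthogonal or unitary matrix within $\varepsilon$ in operator norm. For all $n\ge2$ and $\varepsilon\le 1/10$, the answer has order $n^2\log(1/\varepsilon)/\log(n/\varepsilon)$. Thus $O(n^2/\log n)$ rotations suffice for any fixed error. This answers a question of Frerix and Bruna, who proved a lower bound of that order; previous upper bounds were quadratic. The optimal parallel depth, $n\log(1/\varepsilon)/\log(n/\varepsilon)$, is attained by the same circuit. The converse compares the number of circuits with the volume of a metric ball, and the constructions quantize several columns at a time by random rounding. For real rotations through $45^\circ$, the two arguments give the same leading constant when the error tends to zero slowly. The results are extended to $p$-dimensional planes and applied to interferometers and matrix diagonalization.

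## I. Introduction

A *Givens rotation* is an orthogonal or unitary transformation of $\mathbb F^n$ that acts on only two coordinates, where $\mathbb F$ is $\mathbb R$ or $\mathbb C$. Up to a diagonal factor, every orthogonal or unitary matrix is a product of $n(n-1)/2$ rotations [1], [2], and a dimension count shows that this number cannot be reduced. Such factorizations underlie QR and eigenvalue algorithms [2], fast transforms on graphs [3], and optical interferometers, in which a rotation is a beam splitter [4], [5].

In these applications an approximate factorization is usually enough, and the dimension count no longer applies. Two costs are of interest. The *size* is the number of rotations. The *depth* is the number of layers, when rotations on disjoint pairs of coordinates are performed simultaneously. The problem is to find the size and depth needed to approximate every matrix within a given error.

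Several papers address this problem. Exact factorizations of linear depth are given in [4]–[6]. Frerix and Bruna [7, Sec. 4] ask whether approximation is possible with $o(n^2)$ rotations, ideally with $O(n\log n)$. Their covering argument shows that $\Omega(n^2/\log n)$ are needed. This excludes the second possibility and leaves the first open. Greedy algorithms are developed in [3], [7], [8], but the guarantee for random matrices in [8] gives a small relative error only when the size is proportional to $n^2$. To our knowledge, no subquadratic upper bound was known.

Logarithmic savings are familiar over finite alphabets. They come from grouping equal rows of a narrow strip, an idea due to Lupanov [9] and known as the method of Four Russians [10]. It gives the optimal size [11] and depth [12] of linear reversible circuits over $\mathbb F_2$, and a fast matrix–vector product [13]. We use the same idea. For rotations, three further difficulties arise. The entries must be quantized without the errors accumulating in operator norm, every step must be unitary, and no auxiliary coordinates are available.

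Write $L=\log(1/\varepsilon)$, and let $\beta=1$ for $\mathbb R$ and $\beta=2$ for $\mathbb C$. The contributions are as follows.

1. The worst-case size has order $n^2L/\log(n/\varepsilon)$ and the worst-case depth has order $nL/\log(n/\varepsilon)$. The implied constants are absolute.
2. Suppose $\varepsilon\to0$ and $L=o(\log n)$. The size is asymptotically between $\frac{\beta}{2+\beta}$ and $\frac\beta2$ times $n^2L/\log n$. For real rotations through $45^\circ$ it is asymptotic to $n^2L/(2\log n)$.
3. For $p\le n/2$, the size needed to approximate a $p$-dimensional plane has order $n+pnL/\log(n/\varepsilon)$. The upper bound comes from a QR factorization with backward error $\varepsilon$.
4. As an application, we bound the cost of approximate interferometers and find the order of the number of rotations needed to approximately diagonalize a Hermitian matrix.

Section II formulates the problems. Section III bounds the volume of metric balls and derives the converse. Section IV gives the matching upper bounds, Section V the applications, and Section VI the conclusion. The longer proofs are in the Appendix.

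## II. Preliminaries

Let $\mathcal U_n$ denote $O(n)$ if $\mathbb F=\mathbb R$ and $U(n)$ if $\mathbb F=\mathbb C$. The operator norm is $\|\cdot\|$, the Frobenius norm is $\|\cdot\|_F$, and $\mu$ is the invariant probability measure. Logarithms are natural unless a base is shown. Throughout, $n\ge2$ and $0<\varepsilon\le1/10$. The symbol $\asymp$ means equality up to absolute constant factors.

### A. Rotations and Circuits

For $i\ne j$ and $z\in\mathbb F$, define the rotation
$$G_{ij}(z)=\exp\big(z\,e_ie_j^\dagger-\bar z\,e_je_i^\dagger\big).$$
It is enough to consider $|z|\le\pi$. The rotation is *balanced* if $|z|=\pi/4$. A *circuit* of size $N$ is a product $V=G_N\cdots G_1\Lambda$ of $N$ rotations and a diagonal $\Lambda\in\mathcal U_n$. Coordinates are also called wires.

Moving a diagonal factor past a rotation changes only the phase of $z$. Diagonal factors are therefore free anywhere in a circuit, and any $2\times2$ unitary block costs one rotation. We use three standard facts.

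- An $r\times k$ matrix can be triangularized by at most $rk$ rotations. Every element of $\mathcal U_n$ is a circuit of size at most $n(n-1)/2$ and depth at most $2n$ [2], [6].
- A binary tree of depth $\lceil\log_2r\rceil$ maps a coordinate vector to any prescribed unit vector on $r$ wires.
- A permutation is a product of two involutions, so it has depth at most two. It is also a circuit of at most $2n$ balanced rotations.

### B. The Approximation Problem

Let $S(n,\varepsilon)$ be the least $N$ such that every $U\in\mathcal U_n$ satisfies $\|U-V\|\le\varepsilon$ for some circuit $V$ of size at most $N$. Define $T(n,\varepsilon)$ in the same way with depth in place of size. A layer contains at most $n/2$ rotations, so
$$S(n,\varepsilon)\le \tfrac n2\,T(n,\varepsilon).\tag{1}$$
For $\mathbb F=\mathbb R$, let $S_{\rm bal}(n,\varepsilon)$ be the least size when all rotations must be balanced.

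### C. An Extension: Approximating a Plane

Let $\mathcal G_{n,p}$ be the Grassmann manifold of $p$-dimensional planes in $\mathbb F^n$, with $1\le p\le n/2$. Write $\Pi_P$ for the orthogonal projection onto $P$, and put $P_0=\operatorname{span}(e_1,\dots,e_p)$. For planes of equal dimension,
$$\|\Pi_P-\Pi_Q\|=\|(I-\Pi_Q)\Pi_P\|,$$
and the chordal distance $d_c(P,Q)=\|(I-\Pi_Q)\Pi_P\|_F$ is a metric. The same formula defines $d_c$ when $\dim P<\dim Q$.

Let $S(n,p,\varepsilon)$ be the least $N$ such that every $P\in\mathcal G_{n,p}$ satisfies $\|\Pi_P-\Pi_{VP_0}\|\le\varepsilon$ for some circuit $V$ of size at most $N$.

## III. Metric Balls and the Converse

The circuits of a given size form a code in $\mathcal U_n$ or $\mathcal G_{n,p}$. To bound its covering radius we need the volume of a ball, uniformly in the dimension, and the effective number of codewords. Put $p'=p+\beta-2$.

**Lemma 1.** Let $\eta>0$. If $p'\ge1$, then for every $P\in\mathcal G_{n,p}$,
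$$\mu\{Q:\ d_c(P,Q)\le\eta\sqrt p\}\le(4e\eta^2)^{\beta p'(n-p)/2}.$$
For every $V\in\mathcal U_n$,
$$\mu\{U:\ \|U-V\Lambda\|_F\le\eta\sqrt n\text{ for some diagonal }\Lambda\in\mathcal U_n\}\le(4e\eta^2)^{\beta n(n-1)/4}.$$

**Lemma 2.** Up to exchanging consecutive rotations on disjoint pairs, there are at most $2^n(4n)^N$ ways to choose the wires of $N$ rotations. For $0<h\le1$, there is a set of at most $2^n\big(4n(10/h)^\beta\big)^N$ elements of $\mathcal U_n$ that contains a point within Frobenius distance $h\sqrt N$ of every product of $N$ rotations.

*Proof of Lemmas 1 and 2.* See Appendix A. The first bound of Lemma 1 is derived from the volume formula of Dai, Liu and Rider [14]. ∎

**Theorem 1.** Let $H=\log\big(4n(10\sqrt n/\varepsilon)^\beta\big)$. Then
$$S(n,\varepsilon)\ge\frac{\frac\beta2n(n-1)\log\frac1{7\varepsilon}-n}{H},\qquad S(n,p,\varepsilon)\ge\frac{\beta p'(n-p)\log\frac1{7\varepsilon}-n}{H}.\tag{2}$$
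Both quantities are also at least $n/5$.

*Proof.* Let $N=S(n,p,\varepsilon)$, so that $N\le pn$. We may assume $p'\ge1$. Apply Lemma 2 with $h=\varepsilon/\sqrt n$, for which $h\sqrt N\le\varepsilon\sqrt p$. Every plane is then within chordal distance $2\varepsilon\sqrt p$ of $\hat VP_0$ for some $\hat V$ in the set of Lemma 2. Since $16e<49$, Lemma 1 gives
$$1\le2^ne^{NH}(7\varepsilon)^{\beta p'(n-p)}.$$
This is the second inequality in (2). The first follows in the same way from $N\le n^2$ and the second bound of Lemma 1.

For the linear bound, let $P$ contain $(1,\dots,1)/\sqrt n$. If a wire $i>p$ is untouched by $V$, then $e_i\perp VP_0$. There can be at most $\varepsilon^2n$ such wires, so $2N\ge n-p-\varepsilon^2n\ge2n/5$. Finally, $S(n,\varepsilon)\ge S(n,1,\varepsilon)$. ∎

We have $\log\frac1{7\varepsilon}\asymp L$ and $H\asymp\log(n/\varepsilon)$, and the linear bound absorbs the term $-n$ in (2). Hence, for an absolute $c>0$,
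$$S(n,\varepsilon)\ge\frac{c\,n^2L}{\log(n/\varepsilon)},\qquad S(n,p,\varepsilon)\ge c\Big(n+\frac{pnL}{\log(n/\varepsilon)}\Big).\tag{3}$$
When $p'=0$ we have $p=1$, and the linear bound alone gives the second inequality.

*Remark 1.* The first inequality in (2) uses only $\|U-V\|_F\le\varepsilon\sqrt n$. It therefore holds for the normalized Frobenius error as well. For fixed $\varepsilon$, its order is the one found in [7].

## IV. Approximation Bounds

This section shows that (3) is tight and then studies the leading constant.

### A. Eliminating Several Columns at Once

In ordinary Givens elimination, each rotation creates one zero. If two rows agree in $k$ columns, one balanced rotation creates $k$ zeros. A small perturbation can force most rows to agree with others.

**Theorem 2.** Let $p\le n/2$ and $A\in\mathbb F^{n\times p}$ with $\|A\|\le1$. Let $0<\eta<1$, $R\ge6$, and let $k\ge1$ be an integer. Put $M=(110R/\eta)^{\beta k}$. There are a matrix $E$ with $\|E\|\le\eta$ and a circuit $V$ such that $V(A+E)$ is upper triangular. The circuit consists of at most
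$$\lceil p/k\rceil(1+4/R^2)\,n+2n$$
balanced rotations and at most $\lceil p/k\rceil\,kM(1+\log_2n)$ other rotations.

The proof is in Appendix B. It processes strips of $k$ columns. A few rotations first make all rows of the strip short. The entries are then rounded at random to a grid of spacing about $\eta/\sqrt n$, which leaves at most $M$ different rows. Equal rows are merged, and the few survivors are eliminated exactly. Although the rotations depend on earlier roundings, the rounding errors form a martingale, and their matrix has norm at most $\eta$.

**Corollary 1.** For $1\le p\le n/2$,
$$S(n,p,\varepsilon)\asymp n+\frac{pn\log(1/\varepsilon)}{\log(n/\varepsilon)}.$$

*Proof.* The lower bound is (3). For the upper bound, let the columns of $A$ be an orthonormal basis of $P$, and set
$$\eta=\varepsilon,\qquad R=6,\qquad k=\Big\lfloor\frac{\log n}{2\beta\log(660/\varepsilon)}\Big\rfloor.$$
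If $k=0$, then $L\asymp\log(n/\varepsilon)$ and exact elimination suffices.

Otherwise $L\le\log n$ and $M\le\sqrt n$. Theorem 2 gives a circuit $V$ of size $O(n+pn/k)=O(n+pnL/\log n)$. The last $n-p$ rows of $VA$ form a matrix of norm at most $\varepsilon$, so $V^{-1}P_0$ is within $\varepsilon$ of $P$. ∎

### B. The Optimal Size and Depth

The following theorem is the main result.

**Theorem 3.** For all $n\ge2$ and $0<\varepsilon\le1/10$,
$$S(n,\varepsilon)\asymp\frac{n^2\log(1/\varepsilon)}{\log(n/\varepsilon)},\qquad T(n,\varepsilon)\asymp\frac{n\log(1/\varepsilon)}{\log(n/\varepsilon)}.$$
Every $U\in\mathcal U_n$ has an $\varepsilon$-approximating circuit that meets both upper bounds.

By (1) and (3), only the upper bound on $T$ remains. It is proved in Appendix C in three steps. For a Gaussian matrix, many strips can be eliminated in a pipeline, at a constant number of layers per strip. The few rows left behind are handled by amplitude amplification, with already eliminated rows serving as workspace. Finally, an arbitrary matrix is reduced to eight reflections in planes for which this procedure succeeds.

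Theorem 3 separates three regimes.

*Case 1: $\varepsilon$ is fixed.* The size is $\Theta(n^2/\log n)$ and the depth is $\Theta(n/\log n)$. This answers the question of [7] affirmatively, both for the operator norm and for the normalized Frobenius error.

*Case 2: $\varepsilon=n^{-o(1)}$.* The size is still $o(n^2)$ and the depth is $o(n)$.

*Case 3: $\varepsilon\le n^{-a}$ for a fixed $a>0$.* Exact factorization is optimal up to a constant factor. By Remark 1, this is also true for a fixed unnormalized Frobenius error.

### C. The Leading Constant

**Theorem 4.** Let $n\to\infty$ and $\varepsilon\to0$ with $L=o(\log n)$. Then
$$\Big(\frac\beta{2+\beta}-o(1)\Big)\frac{n^2L}{\log n}\le S(n,\varepsilon)\le\Big(\frac\beta2+o(1)\Big)\frac{n^2L}{\log n}.$$
For $\mathbb F=\mathbb R$,
$$S_{\rm bal}(n,\varepsilon)=(1+o(1))\,\frac{n^2L}{2\log n}.$$

*Proof.* See Appendix D. ∎

*Remark 2.* For unrestricted angles the bounds differ by the factor $1+\beta/2$, and we do not close this gap. The converse allows each rotation to carry information $\log n$ in its wires and $\frac\beta2\log n$ in its angle. The construction uses only the wires.

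## V. An Application to Interferometers and Diagonalization

A lossless interferometer on $n$ modes is described by a matrix $U\in U(n)$. The standard designs [4], [5] use $n(n-1)/2$ beam splitters and linear depth. Suppose that any two modes may be coupled and that the input contains at most $\nu\ge2$ photons. Since
$$\|U^{\otimes\nu}-V^{\otimes\nu}\|\le\nu\|U-V\|,$$
it suffices to take $\varepsilon$ of order $1/\nu$ to reach a fixed error in the output state. Theorem 3 gives $O(n^2\log\nu/\log n)$ beam splitters in depth $O(n\log\nu/\log n)$. Both costs have smaller order than in the standard designs when $\nu=n^{o(1)}$.

Jacobi-type methods diagonalize a Hermitian matrix by conjugating it with rotations. The next result gives the number of rotations required under the best possible choice of pivots and angles.

**Corollary 2.** For large $n$, consider Hermitian matrices $A$ with $\|A\|\le1$. The worst-case size of a circuit $V$ for which $V^\dagger AV$ is within $\varepsilon$ of a real diagonal matrix has order $n^2L/\log(n/\varepsilon)$.

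*Proof.* For the upper bound, approximate an eigenvector matrix within $\varepsilon/2$.

For the lower bound, take $A=I-2\Pi_P$ with $p=\lfloor n/2\rfloor$. By Weyl's inequality, the diagonal matrix is within $\varepsilon$ of a sign matrix with exactly $p$ negative entries. Hence $P$ is within $\varepsilon$ of the image of a coordinate plane under $V$. A permutation moves $P_0$ to that coordinate plane, so the worst-case size is at least $S(n,p,\varepsilon)-2n$. Corollary 1 completes the proof. ∎

## VI. Conclusion

We have determined the size and depth of optimal approximations by Givens rotations, up to absolute constants. The volume bound is attained by elimination with random rounding, and exact factorization is optimal in order only when the error is polynomially small. For real balanced rotations, the leading constant is also determined when the error tends to zero slowly. For unrestricted angles it remains open, within a factor $3/2$ over $\mathbb R$ and $2$ over $\mathbb C$.

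## Appendix

### A. Proof of Lemmas 1 and 2

#### 1) Balls in the Grassmann manifold

Choose a $p'$-dimensional plane $P'\subset P$. Then $d_c(P',Q)\le d_c(P,Q)$.

We use the following result from [14, Corollary 1 and Appendix A]. Let $Q$ be uniform in $\mathcal G_{n,p}$, with $p\le n/2$ and $p'=p+\beta-2$. The squared sines $x_i$ of the principal angles between $P'$ and $Q$ have density proportional to
$$\prod_{i<j}|x_i-x_j|^\beta\prod_ix_i^{\beta(n-p-p'+1)/2-1}$$
on $[0,1]^{p'}$. With $a=\beta p'(n-p)/2$, for $\delta\le1$ one has
$$\mu\{d_c(P',Q)\le\delta\}=\kappa\,\delta^{2a},\qquad \kappa=\frac1{\Gamma(a+1)}\prod_{i=1}^{p'}\frac{\Gamma(\frac\beta2(n-i+1))}{\Gamma(\frac\beta2(p-i+1))}.$$

The density is homogeneous. Dropping the constraints $x_i\le1$ therefore shows that $\kappa\delta^{2a}$ is an upper bound for every $\delta>0$. The inequalities $\Gamma(y+b)/\Gamma(y)\le(y+b)^b$ and $\Gamma(a+1)\ge(a/e)^a$ give
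$$\kappa\le\Big(\frac{en}{p'(n-p)}\Big)^a.$$
Now put $\delta^2=\eta^2p$ and use $p\le2p'$ and $n\le2(n-p)$.

#### 2) Balls in the group

By invariance, take $V=I$. Given the first $j-1$ columns of $U$, the column $u_j$ is uniform on the unit sphere of their orthogonal complement. Choose a line in that complement which contains the projection of $e_j$. Let $x_j$ be the squared distance from $u_j$ to this line. Then $\|U-\Lambda\|_F^2\ge\sum_{j<n}x_j$ for every diagonal $\Lambda$.

The variables $x_j$ are independent, with laws $\mathrm{Beta}(a_j,\beta/2)$, where $a_j=\beta(n-j)/2$. Since $\beta/2\le1$, we have $\Pr(x_j\le x)\le x^{a_j}$. Hence, for $t>0$,
$$\mathbb Ee^{-tx_j}\le\Gamma(a_j+1)t^{-a_j}\le\Big(\frac{\beta n}{2t}\Big)^{a_j}.$$
Put $a=\sum a_j=\beta n(n-1)/4$. Markov's inequality with $t=a/(\eta^2n)$ gives
$$\Pr\Big(\sum x_j\le\eta^2n\Big)\le\Big(\frac{2e\eta^2n}{n-1}\Big)^a\le(4e\eta^2)^a.$$
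This proves Lemma 1. ∎

#### 3) Counting circuits

Place each rotation in the earliest layer that follows all previous rotations sharing a wire with it. This is the Cartier–Foata normal form [15]. Give layer $0$ one slot for each of the $n$ wires, and give every later layer one slot for each wire it uses. There are $n+2N$ slots.

Each rotation has a wire with a slot in the preceding layer. Mark one such slot. Different rotations mark different slots, because the rotations in a layer are disjoint.

Order the slots by layer and then by wire. The binary string of marks, together with the list of the other wires of the rotations, determines the layers successively. There are thus at most $2^{n+2N}n^N$ wirings.

Now fix $V=G_N\cdots G_1$. Round each real coordinate of each parameter $z$ to an adjacent point of $h\mathbb Z$, independently and without bias. Each coordinate has at most $10/h$ possible rounded values, and $\mathbb E|\hat z-z|^2\le h^2/2$.

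For skew-Hermitian $X$ and $Y$, the second derivative of $t\mapsto e^{X+tY}$ has norm at most $\|Y\|^2$. Therefore $\mathbb E\hat G_i-G_i$ has operator norm at most $h^2/4$. Its rank is at most two, so its trace norm is at most $h^2/2$.

By independence, $\mathbb E\hat V=\mathbb E\hat G_N\cdots\mathbb E\hat G_1$. All these factors are contractions, so telescoping bounds the trace norm of $V-\mathbb E\hat V$ by $Nh^2/2$. Consequently
$$\mathbb E\|V-\hat V\|_F^2=2\operatorname{Re}\operatorname{tr}\big(V^\dagger(V-\mathbb E\hat V)\big)\le Nh^2.$$
Some outcome attains this bound, which proves Lemma 2. ∎

### B. Proof of Theorem 2

To *round* a row with step $\delta$ means to move each of its real coordinates to an adjacent point of $\delta\mathbb Z$, independently and without bias. We need two lemmas about this operation.

**Lemma 3.** For $\rho\ge1$, rows in $\mathbb F^k$ of norm at most $\rho\delta\sqrt k$ have at most $(11\rho)^{\beta k}$ possible rounded values.

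*Proof.* Put $d=\beta k$. After division by $\delta$, the rounded rows are integer points of norm at most $(\rho+1)\sqrt d$. The unit cubes centered at them lie in a ball of radius $(\rho+3/2)\sqrt d$. Its volume is at most $\big(\sqrt{2\pi e}\,(\rho+3/2)\big)^d\le(11\rho)^d$. ∎

**Lemma 4.** Let $E=[O_1D_1,\dots,O_JD_J]$ be a random $n\times p$ matrix, with $p\le n$ and fixed block widths. Suppose that $O_j$ has orthonormal columns and is determined by the history before step $j$. Given that history, suppose that the real coordinates of $D_j$ are independent, centered, and bounded in absolute value by $\delta$. Then
$$\Pr\big(\|E\|>10\delta\sqrt n\big)\le e^{-3n}.$$

*Proof.* Fix unit vectors $x$ and $y=(y_1,\dots,y_J)$. The quantity $\operatorname{Re}\,x^\dagger O_jD_jy_j$ is a linear form in the real coordinates of $D_j$. The sum of its squared coefficients is at most $|y_j|^2$. Hoeffding's lemma, applied conditionally at each step, gives
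$$\mathbb E\exp(t\operatorname{Re}x^\dagger Ey)\le e^{t^2\delta^2/2}.$$
Thus $\operatorname{Re}x^\dagger Ey>5\delta\sqrt n$ has probability at most $e^{-25n/2}$.

Take $1/4$-nets of the two unit spheres. They contain at most $9^{4n}$ pairs, and $\|E\|$ is at most twice the maximum over these pairs. A union bound finishes the proof. ∎

Set $\delta=\eta/(10\sqrt n)$ and $\lambda=R^2k/n$. Divide the columns of $A$ into consecutive strips of width $k$; the last strip may be narrower. Initially all rows are *active*. We maintain the property that the active rows vanish on all completed strips. At least $n/2$ rows are always active.

Let $B$ be the active part of the next strip. This strip has not yet been perturbed, so $\|B\|_F^2\le k$. Perform the following four steps, rotating active rows only.

*Step 1: shorten the rows.* Suppose that a row $a$ of $B$ has $|a|^2>\lambda$. Some row $b$ has $|b|^2\le\lambda/16$, since otherwise $\|B\|_F^2>R^2k/32>k$. A balanced rotation replaces these rows by $(b\pm a)/\sqrt2$. Both new rows have squared norm at least $9|a|^2/32>\lambda/4$.

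The number of rows with squared norm above $\lambda/4$ has increased by one, and it can never exceed $4k/\lambda$. After at most $4n/R^2$ such rotations, every row has squared norm at most $\lambda$.

*Step 2: round.* Round all rows of $B$ with step $\delta$. By Lemma 3 with $\rho=10R/\eta$, there are at most $M$ rounded values.

*Step 3: merge.* Label each row by its rounded value $v$ and by the level $\ell=0$. A row with label $(v,\ell)$ will always equal $2^{\ell/2}v$.

Whenever two rows have the same label, apply a balanced rotation. One row becomes zero and loses its label, and the other receives the label $(v,\ell+1)$. There are at most $n$ merges. Levels never exceed $\log_2n$, so at most $M(1+\log_2n)$ nonzero rows remain.

*Step 4: finish the strip.* Triangularize these rows exactly, with at most $kM(1+\log_2n)$ rotations. Declare as many pivot rows inactive as the strip has columns, including zero rows if necessary. All remaining active rows now vanish on the strip.

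After the last strip, permute the pivot rows to the top. The rotation counts are those stated in the theorem.

It remains to bound the perturbation. Let $V_j$ be the circuit constructed just before strip $j$ is rounded. Let $O_j$ consist of the columns of $V_j^\dagger$ indexed by the active rows, and let $D_j$ be the matrix of rounding errors. Rounding is the same as adding $O_jD_j$ to strip $j$ of $A$. The matrix $O_j$ depends only on $A$ and the earlier roundings. By Lemma 4, the total perturbation has norm at most $\eta$ with probability at least $1-e^{-3n}$. ∎

### C. Proof of Theorem 3

#### 1) Moving a few vectors in small depth

The next lemma is a form of oblivious amplitude amplification [16].

**Lemma 5.** Let $y_1,\dots,y_K\in\mathbb F^r$ be orthonormal. There is a circuit on $(K+1)r$ wires, of depth $O(\sqrt K\log(2Kr))$, that maps $K$ coordinate vectors to $y_1,\dots,y_K$ placed on the first $r$ wires.

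*Proof.* View the space as $\mathbb F^{K+1}\otimes\mathbb F^r$, with blocks numbered $0,\dots,K$. Put $\tau=\lceil\sqrt K\rceil$ and $\theta=\pi/(4\tau+2)$, so that $K\sin^2\theta\le1$.

Parallel trees map $e_i\otimes e_1$ to $e_i\otimes y_i$ for $1\le i\le K$. Follow them by $F\otimes I_r$, where $F$ is an inverse tree whose row $0$ is
$$\big(\sqrt{1-K\sin^2\theta},\ \sin\theta,\dots,\sin\theta\big).$$
The resulting circuit $W$ has depth $O(\log(2Kr))$, and
$$\psi_i:=W(e_i\otimes e_1)=f_i\sin\theta+w_i\cos\theta,\qquad f_i=e_0\otimes y_i,$$
where $w_i$ vanishes on block $0$. The $\psi_i$ are orthonormal and so are the $f_i$. Hence the $w_i$ are orthonormal, and the planes $\operatorname{span}(f_i,w_i)$ are mutually orthogonal.

Let $\Pi_{\rm in}$ project onto the span of $e_1\otimes e_1,\dots,e_K\otimes e_1$, and let $\Pi_{\rm out}$ project onto block $0$. Both are diagonal. On each plane $\operatorname{span}(f_i,w_i)$, the circuit
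$$Z=W(2\Pi_{\rm in}-I)W^\dagger(I-2\Pi_{\rm out})$$
is the reflection fixing $w_i$ followed by the reflection fixing $\psi_i$. It therefore rotates that plane by $2\theta$. Since $(2\tau+1)\theta=\pi/2$, we obtain $Z^\tau W(e_i\otimes e_1)=f_i$. ∎

#### 2) A random plane

**Lemma 6.** There are absolute constants $c_0,C_0,n_0>0$ with the following property. Let $n=2p\ge n_0$ and $L\le c_0\log n$. Call $P\in\mathcal G_{n,p}$ *good* if $\|\Pi_P-\Pi_{VP_0}\|\le\varepsilon/16$ for a circuit $V$ of depth at most $C_0nL/\log n$. Then the good planes have measure greater than $7/8$.

*Proof.* Let $A$ be an $n\times p$ matrix of independent centered Gaussian entries of variance $1/n$, circularly symmetric if $\mathbb F=\mathbb C$. Its range is uniform in $\mathcal G_{n,p}$. Its least singular value converges in probability to $1-1/\sqrt2>1/4$ [17, Ch. 5]. Set
$$\delta=\frac{\varepsilon}{640\sqrt n},\qquad k=\Big\lfloor\frac{c_0\log n}L\Big\rfloor,\qquad s=\lceil n^{1/8}\rceil.$$
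Divide the columns into strips of width $k$, and group these into *panels* of $s$ strips. The last strip and panel may be smaller. We treat the panels in order, keeping the active rows zero on all completed panels.

*The pipeline.* A panel has one stage for each strip. All active rows initially arrive at stage $1$. When a row arrives at stage $j$, round its entries in strip $j$ with step $\delta$. The rounded value is the *class* of the row at that stage.

In each round, divide every class at every stage into pairs by a fixed rule, leaving at most one row unpaired. The rows of a pair are multiples of the same vector on strip $j$, so one rotation makes one of them zero there. That row moves to stage $j+1$, and the other stays in its class. A row leaving the last stage is zero on the entire panel. Each round is one layer of the circuit.

Let $q_j$ be the number of rows at stage $j$ minus the number of nonempty classes there. Let $b_j$ be the number of rows that leave stage $j$ in a round, with $b_0=0$. Then $b_j\ge q_j/2$. No class is ever emptied, so the new value of $q_j$ is at most $q_j-b_j+b_{j-1}$. For $\Phi=\sum_j2^{-j}q_j$, it follows that
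$$\Phi_{\rm new}\le\Phi-\tfrac12\sum_j2^{-j}b_j\le\tfrac34\Phi.$$
Initially $\Phi\le n/2$. After $\lceil3(s+\log_2n)\rceil$ rounds we have $\Phi<2^{-s}$, so every $q_j$ is zero. Only one row remains in each nonempty class.

*Independence.* A row arriving at stage $j$ is obtained by applying some $o^\dagger$ to the perturbed matrix, where $o$ is a unit vector. After its arrival, it is never combined with a row at an earlier stage. The vectors $o$ of all arrivals at stage $j$ are therefore orthonormal. Let them be the columns of $O_j$.

Decisions at earlier stages and in earlier panels use only earlier strips and their roundings. Hence $O_j$ is independent of strip $j$ of $A$. The orthogonality of the arrivals also shows that rounding one of them does not affect the entries of another.

Before rounding, the arriving rows are thus independent Gaussian vectors on strip $j$. Their rounding adds $O_jD_j$ to that strip, as in Appendix B. Lemma 4, applied conditionally on $A$, bounds the total perturbation by
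$$\|E\|\le\varepsilon/64$$
except with probability $e^{-3n}$.

*The number of classes.* An arriving row $b$, restricted to its strip, satisfies $\mathbb Ee^{n|b|^2/4}\le2^{k/2}$. There are at most $n^2$ arrivals. Except with probability $1/n$, they all satisfy
$$|b|^2\le(2k+12\log n)/n.$$
Since $k\ge c_0\log n/(2L)$, Lemma 3 applies with $\rho=(640/\varepsilon)\sqrt{2+24L/c_0}$. For an absolute constant $C$,
$$\beta k\log(11\rho)\le2c_0\big(C+\log(1/c_0)\big)\log n.$$
Fix $c_0<1$ so small that the right side is at most $\frac18\log n$. Each stage then has at most $n^{1/8}$ classes.

*Finishing a panel.* Let $K\le s\log n$ be the width of the panel. Its active part is now supported on a set of $r=O(n^{1/4})$ rows, and we may assume $r\ge K$. Choose $K$ orthonormal vectors on these rows whose span contains the active parts of the panel's columns.

At least $n/2\ge(K+1)r$ rows are active when $n$ is large. We can therefore apply the inverse of the circuit in Lemma 5 on active wires. It moves the active part of the panel to $K$ rows, which become inactive. This step depends only on the current and earlier panels. Its depth is $O(\sqrt K\log n)=O(s)$. On the exceptional event that there are too many classes, finish the panel by ordinary elimination instead.

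Outside the exceptional events, every panel takes depth $O(s)$. After a final permutation, we have a circuit $V$ of depth
$$O(p/k+s)=O(nL/\log n)$$
such that $V(A+E)$ is supported on the first $p$ rows.

Suppose also that the least singular value of $A$ is at least $1/4$. A unit vector in the range of $A$ has the form $Ay$ with $|y|\le4$. The distance from $VAy$ to $P_0$ is then at most $4\|E\|\le\varepsilon/16$, so the range of $A$ is good. The total failure probability tends to zero uniformly in $\varepsilon$, which proves the lemma. ∎

#### 3) An arbitrary matrix

If $n$ is odd, a tree of depth $\lceil\log_2n\rceil$ reduces the problem to dimension $n-1$. So let $n=2p$. If $n<n_0$ or $L>c_0\log n$, an exact factorization already has depth $O(nL/\log(n/\varepsilon))$. We may therefore apply Lemma 6. After removing a diagonal factor, we may also assume that $U$ lies in $\Gamma=SO(n)$ or $SU(n)$.

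Every $W\in\Gamma$ is a product of at most four reflections $I-2\Pi_P$ with $\dim P=p$. The argument is classical (cf. [18]).

- Over $\mathbb R$, the matrix $W$ is a direct sum of $p$ plane rotations in a suitable orthonormal basis. Each is a product of two reflections.
- Over $\mathbb C$, diagonalize $W$ and let $\omega_j$ be the product of its first $j$ eigenvalues. In the eigenbasis,
$$W=\operatorname{diag}(\omega_1,\omega_1^{-1},\omega_3,\omega_3^{-1},\dots)\,\operatorname{diag}(1,\omega_2,\omega_2^{-1},\dots,\omega_{n-2},\omega_{n-2}^{-1},1).$$
After reordering coordinates, each factor is a direct sum of $p$ blocks of the form
$$\operatorname{diag}(\omega,\omega^{-1})=\begin{pmatrix}0&\omega\\ \omega^{-1}&0\end{pmatrix}\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

Let $\mathcal A\subset\Gamma$ be the compact set of products of at most four reflections in good planes. Fix $W\in\Gamma$ and conjugate it by a Haar-distributed element of $\mathcal U_n$. Each of its reflection planes becomes uniform. By Lemma 6, the conjugate lies in $\mathcal A$ with probability greater than $1/2$. Averaging over $W$ shows that $\mathcal A$ has measure greater than $1/2$ in $\Gamma$.

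It follows that $\mathcal A$ meets $U\mathcal A^{-1}$. Thus $U$ is a product of at most eight reflections in good planes. Each is within $\varepsilon/8$ of a circuit $V(I-2\Pi_{P_0})V^\dagger$ of depth at most $2C_0nL/\log n$. The product of these circuits approximates $U$ within $\varepsilon$. Together with (1) and (3), this proves Theorem 3. ∎

### D. Proof of Theorem 4

#### 1) Lower bounds

The bound on $S$ follows from (2), because $H=(1+\beta/2+o(1))\log n$.

For real balanced circuits of size at most $N$, allow the parameter values $0$ and $\pm\pi/4$. Lemma 2 leaves at most $2^n(12n)^N$ circuits up to the diagonal factor. If they approximate every matrix, Lemma 1 gives
$$1\le2^n(12n)^N(4e\varepsilon^2)^{n(n-1)/4}.$$
Hence $N\ge(1-o(1))n^2L/(2\log n)$.

#### 2) Upper bounds

Suppose that the lower left block of a unitary matrix has norm at most $\eta$. The cosine–sine decomposition [2] shows that the matrix is within $\sqrt2\,\eta$ of a block diagonal unitary matrix with the same partition.

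Fix an integer $t\ge6$. Consider an $m\times m$ unitary matrix, with $m$ large, and put
$$p=\lfloor m/t\rfloor,\qquad R=t,\qquad k=\Big\lfloor\frac{(1-1/t)\log m}{\beta\log(110t/\eta)}\Big\rfloor.$$
Then $M\le m^{1-1/t}$. In all uses below, $k$ is large.

Apply Theorem 2 to the first $p$ columns, and replace the result by a nearby block diagonal unitary matrix. Repeat on the lower block, for $t-1$ steps in all. This reduces the matrix, with error at most $\sqrt2\,t\eta$, to $t$ unitary blocks of size at most $m/t+t$.

The ambient dimensions in these steps are $m-ip$ for $0\le i\le t-2$. Summing the counts in Theorem 2, the reduction uses
$$(1+O(1/t))\frac{m^2}{2k}+O_t(m)\tag{4}$$
balanced rotations and $O_t(m^{2-1/t}\log m)$ other rotations.

Start with $U$ and apply this reduction recursively to every block of size greater than $n^{1-1/t}$. At level $j\ge0$ use
$$\eta_j=\frac{\varepsilon}{3t(j+1)^2}.$$
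Blocks at the same level are disjoint, so the error of a level is the largest error of its blocks. The total error is at most $\sum_j\sqrt2\,t\eta_j<0.8\,\varepsilon$. Factor the remaining small blocks exactly, using $O(n^{2-1/t})$ rotations.

There are $O(\log n)$ levels. Blocks at level $j$ have size at most $n/t^j+2t$. The squared sizes of those that are split therefore sum to at most $(1+o(1))n^2t^{-j}$.

Since $L=o(\log n)$, the values of $k$ tend to infinity uniformly, and at level $j$,
$$\frac1k\le(1+O(1/t))\,\frac{\beta\big(L+2\log(j+1)+O_t(1)\big)}{\log n}.$$
Summing (4) over all blocks and levels gives at most
$$(1+O(1/t))\,\frac{\beta n^2\big(L+O_t(1)\big)}{2\log n}$$
balanced rotations. There are $O_t(n^{2-1/t}\log^2n)$ others. Let $n\to\infty$ and then $t\to\infty$. Since $L\to\infty$, this proves the upper bound on $S$.

Finally, let $\mathbb F=\mathbb R$. The balanced rotations on three coordinates generate a dense subgroup of $SO(3)$ [19]. By the Solovay–Kitaev theorem [20], any element of $SO(3)$ is within $\xi$ of a product of $O(\log^4(1/\xi))$ of them.

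Replace each unbalanced rotation in this way, with $\xi=\varepsilon/(10n^2)$. For large $n$ the additional error is at most $\varepsilon/10$, and the additional size is
$$O_t(n^{2-1/t}\log^6n)=o(n^2/\log n).$$
This proves the upper bound on $S_{\rm bal}$. ∎
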